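\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Glie}{\mathfrak{g}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tchi}{\widetilde{\chi}_q}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[A short proof of the Kirillov-Reshetikhin conjecture]{A short proof of the Kirillov-Reshetikhin conjecture and of the $T$-system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Kirillov-Reshetikhin conjecture for untwisted quantum affine algebras, a theorem of Nakajima in simply-laced types and of Hernandez in general. We also recover the statements that accompany it: uniqueness of the dominant monomial, the $T$-system, its exact sequence, and convergence of the normalized $q$-characters. The main tool is a lemma, proved with one commutator, which reads off from the poles of $l$-weights which lowering operators act by zero. The Frenkel-Mukhin algorithm is not used, and all types are treated at once.
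\end{abstract}

\maketitle

\section{Introduction}

Let $\Glie$ be a complex simple Lie algebra and $\U_q(\Lo\Glie)$ its quantum loop algebra, where $q\in\CC^*$ is not a root of unity. A node $i$ of the Dynkin diagram, an integer $k$ and a number $a\in\CC^*$ determine a simple module $W_{k,a}^{(i)}$, called a Kirillov-Reshetikhin module. How does a tensor product of such modules decompose under $\U_q(\Glie)$? By counting Bethe vectors, Kirillov and Reshetikhin \cite{Ki,KR} predicted a formula for its character, together with a recursion, the $Q$-system. The $Q$-system and a convergence property imply the formula \cite{HKOTY,KN,KNT}. The $Q$-system is in turn a specialization of the $T$-system of \cite{KNS}, read as an identity between the $q$-characters of \cite{FR}.

Nakajima \cite{N1,N2} proved the $T$-system and the convergence in simply-laced types by means of quiver varieties. Hernandez gave an algebraic proof for all untwisted types in \cite{H}, and treated twisted types in \cite{H2}. The proof in \cite{H} first shows that $W_{k,a}^{(i)}$ has only one dominant monomial. This step uses the restriction morphisms $\tau_i$ of Frenkel and Mukhin \cite{FM}, their results on fundamental modules, and a lemma on Weyl modules for $sl_2$. The $T$-system and the convergence then come from inductions along the Frenkel-Mukhin algorithm, which use the tensor factorization of all simple modules for $sl_2$. The exact sequence comes from Chari's cyclicity theorem \cite{C}. A later approach, due to Kashiwara, Kim, Oh and Park \cite{KKOP}, gives more general exact sequences and rests on their theory of $R$-matrix invariants.

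We prove the five main theorems of \cite{H} without these tools. Apart from the defining relations and the basic properties of $q$-characters, we use the highest weight classification, the triangularity of the coproduct, and the evaluation modules for $sl_2$. The proof goes as follows.

\emph{First point: poles govern the lowering operators.} On a finite dimensional module, the span of the $x_{j,n}^-$ splits into pieces $X_{j,b}$, and $X_{j,b}$ multiplies $l$-weights by $A_{j,b}^{-1}$. Let $T$ be a subspace of a simple module, stable under the raising operators and spanned by eigenvectors of the Cartan currents. We show that $X_{j,b}T=0$ unless an eigenvalue of the $j$-th current on $T$ has a pole at $b^{-1}$ (Lemma \ref{pole}).

\emph{Second point: two choices of $T$ suffice.} The highest $l$-weight of $W_{k,a}^{(i)}$ has a single pole. Taking for $T$ the highest weight line, we get the uniqueness of the dominant monomial. Taking for $T$ the $sl_2$-string through this line, we get the $q$-character up to terms that cannot produce dominant monomials. Modulo these terms the $T$-system is the identity
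\[
1+z_1+\dots+z_1\cdots z_k=(1+z_1+\dots+z_1\cdots z_{k-1})+z_1\cdots z_k .
\]

\emph{Third point: convergence follows from monotonicity.} Each coefficient of the normalized $q$-character is a non-negative integer which is eventually non-increasing in $k$. A pigeonhole argument leaves finitely many monomials in each degree.

Several ingredients are borrowed. The plan of comparing dominant monomials is that of \cite{N2,H}, and Lemma \ref{right} is the right-negativity argument of \cite{FM}. Discarding the terms with a large spectral parameter is the truncation of Hernandez and Leclerc \cite{HL}; Mukhin and Young \cite{MY1} used truncations for extended $T$-systems in types $A$ and $B$. Lemma \ref{shift} is due to Mukhin and Young \cite[Proposition 3.8]{MY2} and to Young \cite{Y}, whose $l$-root operators span the $X_{j,b}$. For the highest weight line, Lemma \ref{pole} is the computation behind the rationality of highest $l$-weights (see \cite[Theorem 3.6]{MY2}). Related links between poles and $l$-roots appear in \cite{Y,FJMM,GW}. Our contribution is the form of Lemma \ref{pole} for a subspace $T$, its use in place of the algorithm, and the convergence argument.

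Section \ref{back} fixes notation and lists the results we quote. Section \ref{statements} states the conjecture and the two systems. The lemma on poles and the uniqueness of the dominant monomial are proved in Section \ref{special}, the $T$-system and the convergence in Section \ref{proofT}, and the exact sequence in Section \ref{sequence}. The passage from the $Q$-system to the character formula is quoted in \cite{H}; for completeness we prove it in Section \ref{formulas}.

\section{Background}\label{back}

\subsection{Cartan matrix}
Let $C=(C_{i,j})_{i,j\in I}$ be the Cartan matrix of $\Glie$, and let $r_i$ be the coprime positive integers for which $B_{i,j}=r_iC_{i,j}$ is symmetric. The fundamental weights are $\Lambda_i$, the simple roots are $\alpha_i=\sum_jC_{j,i}\Lambda_j$, and $\Delta_+$ is the set of positive roots. We write $j\sim i$ if $C_{i,j}<0$. In that case we put $d_{i,j}=\min(r_i,r_j)$, so that $-C_{i,j}=r_j/d_{i,j}$. We set $q_i=q^{r_i}$ and $[n]=(q^n-q^{-n})/(q-q^{-1})$.

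\subsection{Quantum loop algebras}
The algebra $\U=\U_q(\Lo\Glie)$ is generated by elements $x_{i,n}^{\pm}$ of weight $\pm\alpha_i$ and by commuting elements $k_i^{\pm1}$, $h_{i,p}$ ($i\in I$, $n\in\ZZ$, $p\in\ZZ\setminus\{0\}$). Put
\[
\phi_i^{\pm}(u)=\sum_{n\in\ZZ}\phi_{i,n}^{\pm}u^n=k_i^{\pm1}\exp\Big(\pm(q-q^{-1})\sum_{p>0}h_{i,\pm p}u^{\pm p}\Big).
\]
We shall use the following defining relations:
\begin{gather}
[h_{i,p},x_{j,n}^{\pm}]=\pm\frac{[pB_{i,j}]}{p}\,x_{j,n+p}^{\pm},\label{hx}\\
[x_{i,p}^+,x_{j,n}^-]=\delta_{i,j}\,\frac{\phi_{i,p+n}^+-\phi_{i,p+n}^-}{q_i-q_i^{-1}},\label{pm}\\
x_{i,p+1}^-x_{j,n}^--q^{-B_{i,j}}x_{i,p}^-x_{j,n+1}^-=q^{-B_{i,j}}x_{j,n}^-x_{i,p+1}^--x_{j,n+1}^-x_{i,p}^-.\label{mm}
\end{gather}
The $x_{i,0}^{\pm}$ and $k_i^{\pm1}$ generate $\U_q(\Glie)$. For fixed $i$, the $x_{i,n}^{\pm}$ and $\phi_{i,n}^{\pm}$ generate a copy of $\U_{q_i}(\Lo sl_2)$. All modules are finite dimensional and of type $1$.

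\subsection{Monomials and $q$-characters}
A monomial $m=\prod Y_{j,a}^{e_{j,a}}$ in variables $Y_{j,a}$ ($j\in I$, $a\in\CC^*$) has weight $\sum e_{j,a}\Lambda_j$, and is \emph{dominant} if all $e_{j,a}\geq0$. It encodes the rational functions
\[
\gamma_j^m(u)=\prod_a\Big(q_j\,\frac{1-aq_j^{-1}u}{1-aq_ju}\Big)^{e_{j,a}}\qquad(j\in I).
\]
We say that $(j,b)$ is a \emph{pole} of $m$ if $\gamma_j^m$ has a pole at $u=b^{-1}$, that is, if $e_{j,bq_j^{-1}}>e_{j,bq_j}$.

For a module $V$, let $V_m$ be the common generalized eigenspace on which the eigenvalues of $\phi_j^+(u)$ and $\phi_j^-(u)$ are the expansions of $\gamma_j^m$ at $0$ and at $\infty$. Then $V=\bigoplus_mV_m$, and $\chi_q(V)=\sum_m\dim(V_m)\,m$ is the $q$-character of $V$ \cite{FR}. The substitution $Y_{j,a}\mapsto e^{\Lambda_j}$ gives the usual character $\chi(V)$. The monomials
\begin{equation}\label{defA}
A_{i,b}=Y_{i,bq_i}Y_{i,bq_i^{-1}}\prod_{j\sim i}\ \prod_{s=1}^{r_i/d_{i,j}}Y_{j,\,bq_iq^{-(2s-1)d_{i,j}}}^{-1}
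\end{equation}
have weight $\alpha_i$ and are algebraically independent \cite{FR}. The eigenvalue $\lambda_{l,p}(m)$ of $h_{l,p}$ on $V_m$ is additive in $m$. Taking logarithms, and then using \eqref{defA}, one finds
\begin{equation}\label{eigen}
\lambda_{l,p}(Y_{j,a})=\delta_{l,j}\frac{[pr_j]}{p}a^p,\qquad \lambda_{l,p}(A_{j,b})=\frac{[pB_{l,j}]}{p}b^p .
\end{equation}

\subsection{Quoted results}\label{quoted}
We take three facts from the literature.

\smallskip
(A) \cite[\S12.2]{CP2} The simple modules $L(m)$ are indexed by the dominant monomials $m$. The vectors of $L(m)$ killed by all $x_{j,n}^+$ form the line $L(m)_m$, and this line generates $L(m)$ under the $x_{j,n}^-$.

\smallskip
The \emph{Kirillov-Reshetikhin modules} are
\[
W_{k,a}^{(i)}=L(m_{k,a}^{(i)}),\qquad m_{k,a}^{(i)}=Y_{i,a}Y_{i,aq_i^2}\cdots Y_{i,aq_i^{2k-2}}\qquad(k\geq0).
\]
For $k\geq1$ the only pole of $m_{k,a}^{(i)}$ is $(i,aq_i^{2k-1})$.

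\smallskip
(B) \cite[\S4]{CP1} For $\Glie=sl_2$, the module $W_{k,a}$ has a basis $v_0,\dots,v_k$, with $v_0$ of highest weight, such that $x_n^-v_{s-1}=(aq^{2k+1-2s})^nv_s$ for $1\leq s\leq k$.

\smallskip
(C) \cite[Proposition 7.1]{D} Let $\U_\beta$ be the part of $\U$ of weight $\beta$. The Drinfeld-Jimbo coproduct satisfies $\Delta(k_j)=k_j\otimes k_j$, $\Delta(x_{j,0}^-)=x_{j,0}^-\otimes k_j^{-1}+1\otimes x_{j,0}^-$ and
\[
\Delta(h_{j,p})\in h_{j,p}\otimes1+1\otimes h_{j,p}+\sum_{\beta>0}\U_{-\beta}\otimes\U_{\beta},
\]
where $\beta$ runs over the non-zero sums of simple roots. In particular $\chi_q(V\otimes V')=\chi_q(V)\chi_q(V')$ \cite{FR}.

\smallskip
A module is \emph{special} if its $q$-character has exactly one dominant monomial, with coefficient $1$. By (A), a special module is simple. We record two other immediate consequences.

\begin{lem}\label{formal}
\textup{(1)} A non-zero $\ZZ$-linear combination of $q$-characters contains a dominant monomial.

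\textup{(2)} We have $\chi_q(L(mm'))\leq\chi_q(L(m))\chi_q(L(m'))$, coefficient by coefficient.
\end{lem}

\begin{proof}
(1) Write the combination as $\sum c_m\chi_q(L(m))$. A monomial $m$ of maximal weight among those with $c_m\neq0$ occurs in it with coefficient $c_m$.

(2) The monomial $mm'$ has the highest weight in $L(m)\otimes L(m')$, so the composition factor containing it is $L(mm')$.
\end{proof}

\section{The conjecture, the $Q$-system and the $T$-system}\label{statements}

\subsection{The character formula}
Let $Q_k^{(i)}$ be the restriction of $W_{k,a}^{(i)}$ to $\U_q(\Glie)$, which does not depend on $a$, and let $\cQ_k^{(i)}=e^{-k\Lambda_i}\chi(Q_k^{(i)})$. Below, $\nu=(\nu_k^{(i)})$ and $N=(N_k^{(i)})$ are finitely supported families of non-negative integers indexed by $i\in I$ and $k\geq1$. For every $a\in\ZZ$ we put $\binom{a}{b}=a(a-1)\cdots(a-b+1)/b!$.

\begin{defi}
The fermionic series attached to $\nu$ is
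\[
\mathcal{F}(\nu)=\sum_N\prod_{i,k}\binom{P_k^{(i)}(\nu,N)+N_k^{(i)}}{N_k^{(i)}}e^{-kN_k^{(i)}\alpha_i},
\]
where
\[
P_k^{(i)}(\nu,N)=\sum_l\nu_l^{(i)}\min(k,l)-\sum_{j,l}N_l^{(j)}B_{i,j}\min(k/r_j,l/r_i).
\]
\end{defi}

\begin{thm}[The Kirillov-Reshetikhin conjecture]\label{KRthm}
Put $\cQ_\nu=\prod_{i,k}(\cQ_k^{(i)})^{\nu_k^{(i)}}$. Then
\[
\cQ_\nu\prod_{\alpha\in\Delta_+}(1-e^{-\alpha})=\mathcal{F}(\nu).
\]
\end{thm}

\subsection{$Q$-system}
For $i\in I$, $k\geq1$ and $a\in\CC^*$, let
\begin{equation}\label{defS}
S_{k,a}^{(i)}=\bigotimes_{j\sim i}\ \bigotimes_{s=0}^{-C_{i,j}-1}W^{(j)}_{\lceil(k-s)r_i/r_j\rceil,\ aq^{(2s+1)d_{i,j}}},
\end{equation}
with the factors in any order, and let $R_k^{(i)}$ be its restriction to $\U_q(\Glie)$. These are the modules defined case by case in \cite[\S3]{H}.

\begin{thm}[The $Q$-system]\label{Qthm}
\textup{(1)} For $i\in I$ and $k\geq1$,
\[
Q_k^{(i)}\otimes Q_k^{(i)}\simeq\big(Q_{k+1}^{(i)}\otimes Q_{k-1}^{(i)}\big)\oplus R_k^{(i)}.
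\]

\textup{(2)} As $k\to\infty$, $\cQ_k^{(i)}$ converges in $\ZZ[[e^{-\alpha_j}]]_{j\in I}$.
\end{thm}

\subsection{$T$-system}
If $V$ is a tensor product of simple modules, we denote by $\tchi(V)$ the quotient of $\chi_q(V)$ by its monomial of highest weight.

\begin{thm}[The $T$-system]\label{Tthm}
\textup{(1)} For $i\in I$, $k\geq1$ and $a\in\CC^*$,
\[
\chi_q(W_{k,a}^{(i)})\chi_q(W_{k,aq_i^2}^{(i)})=\chi_q(W_{k+1,a}^{(i)})\chi_q(W_{k-1,aq_i^2}^{(i)})+\chi_q(S_{k,a}^{(i)}).
\]

\textup{(2)} As $k\to\infty$, $\tchi(W_{k,aq_i^{-2k}}^{(i)})$ converges in $\ZZ[[A_{j,aq^n}^{-1}]]_{j\in I,n\in\ZZ}$. More precisely, its part of any given degree is independent of $k$ for $k$ large enough.
\end{thm}

Theorem \ref{Qthm} follows from Theorem \ref{Tthm} by the substitution $Y_{j,a}\mapsto e^{\Lambda_j}$, since a $\U_q(\Glie)$-module is determined by its character.

\section{Kirillov-Reshetikhin modules have one dominant monomial}\label{special}

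\begin{thm}\label{spthm}
Every $W_{k,a}^{(i)}$ is special.
\end{thm}

\subsection{Preliminary results}
Let $V$ be a module, and let $X_j\subset\operatorname{End}(V)$ be the span of the operators $x_{j,n}^-$, $n\in\ZZ$. By \eqref{hx}, the map $t=-[2r_j]^{-1}\operatorname{ad}(h_{j,1})$ sends $x_{j,n}^-$ to $x_{j,n+1}^-$. So it is an automorphism of the finite dimensional space $X_j$. Let
\[
X_j=\bigoplus_{b\in\CC^*}X_{j,b}
\]
be the decomposition into generalized eigenspaces of $t$.

\begin{lem}[\cite{MY2,Y}]\label{shift}
We have $X_{j,b}V_m\subset V_{mA_{j,b}^{-1}}$.
\end{lem}

\begin{proof}
By \eqref{hx}, $\operatorname{ad}(h_{l,p})$ acts on $X_j$ as $-[pB_{l,j}]t^p/p$. By \eqref{eigen}, its only eigenvalue on $X_{j,b}$ is $\lambda_{l,p}(A_{j,b}^{-1})$. The action map $X_{j,b}\otimes V_m\to V$ intertwines $\operatorname{ad}(h_{l,p})\otimes1+1\otimes h_{l,p}$ with $h_{l,p}$, and it lowers the weight by $\alpha_j$.
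\end{proof}

The next lemma is the main tool of the paper.

\begin{lem}\label{pole}
Let $V$ be simple. Let $T\subset V$ be a subspace which is stable under all $x_{l,p}^+$ and has a basis of common eigenvectors of the $\phi_l^{\pm}(u)$. Let $\mathcal{M}$ be the set of monomials of these eigenvectors. Then $X_{j,b}T\neq0$ if and only if $(j,b)$ is a pole of some $m\in\mathcal{M}$.
\end{lem}

\begin{proof}
For a polynomial $\pi$, put $\theta_n=\pi(t)x_{j,n}^-\in X_j$. We claim that the following conditions are equivalent:
\begin{itemize}
\item[(a)] $\pi(u^{-1})\gamma_j^m(u)$ is a Laurent polynomial for every $m\in\mathcal{M}$;
\item[(b)] all the commutators $[x_{l,p}^+,\theta_n]$ vanish on $T$;
\item[(c)] all the $\theta_n$ vanish on $T$.
\end{itemize}
By \eqref{pm}, $(q_j-q_j^{-1})[x_{l,p}^+,\theta_n]$ is the coefficient of $u^{p+n}$ in
\[
\delta_{l,j}\,\pi(u^{-1})\big(\phi_j^+(u)-\phi_j^-(u)\big).
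\]
A rational function has the same expansion at $0$ and at $\infty$ exactly when it is a Laurent polynomial, so (a) is equivalent to (b). Since $T$ is stable under the $x_{l,p}^+$, (c) implies (b).

Assume (b). Then $T'=\sum_n\theta_nT$ is stable under the $x_{l,p}^+$. These operators raise weights, so if $T'$ were non-zero it would contain a non-zero vector killed by all of them. By (A) this vector would have the highest weight of $V$, whereas $T'$ lies in the sum of the lower weight spaces. So (c) holds, and the claim is proved.

Now let $\pi$ range over the polynomials with $\pi(b)\neq0$. One of them satisfies (a) if and only if $(j,b)$ is a pole of no $m\in\mathcal{M}$. One of them satisfies (c) if and only if $X_{j,b}T=0$, because $\pi(t)X_j$ always contains $X_{j,b}$ and equals it for a suitable $\pi$.
\end{proof}

Given $c\in\CC^*$, we call the pair $(j,b)$, and the variable $A_{j,b}^{-1}$, \emph{$c$-large} if $bq_j=cq^n$ for some integer $n>0$. Let $J_c$ be the ideal of $\ZZ[A_{j,b}^{-1}]_{j\in I,b\in\CC^*}$ generated by the $c$-large variables.

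\begin{lem}[cf. \cite{FM}]\label{right}
If $m$ is a monomial in the $Y_{j,cq^n}$ with $n\leq0$, then no element of $mJ_c$ contains a dominant monomial.
\end{lem}

\begin{proof}
By \eqref{defA}, $A_{j,b}^{-1}$ is $Y_{j,bq_j}^{-1}$ times a monomial in variables $Y_{l,bq_jq^{-p}}$ with $p>0$. Let $y$ be a monomial in $J_c$. Choose a $c$-large factor $A_{j,b}^{-1}$ of $y$ with $bq_j=cq^n$ and $n$ maximal. Neither $m$ nor any other variable dividing $y$ involves $Y_{j,cq^n}$. So $Y_{j,cq^n}$ has a negative exponent in $my$.
\end{proof}

\subsection{Proof of Theorem \ref{spthm}}
Let $v$ be a highest weight vector of $L(m)$. By (A), $L(m)$ is the sum of the subspaces
\[
X_{j_s,b_s}\cdots X_{j_1,b_1}v\qquad(s\geq0).
\]
We call them \emph{words}, and we read their letters in the order $(j_1,b_1),\dots,(j_s,b_s)$. By Lemma \ref{shift}, every monomial of $\tchi(L(m))$ is the product $A_{j_1,b_1}^{-1}\cdots A_{j_s,b_s}^{-1}$ attached to a non-zero word. By Lemma \ref{pole} with $T=\CC v$, the first letter of a non-zero word is a pole of $m$. As $m_{k,a}^{(i)}$ has a single pole, we get
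\begin{equation}\label{first}
\tchi(W_{k,a}^{(i)})\in1+A_{i,aq_i^{2k-1}}^{-1}\,\NN[A_{j,b}^{-1}]_{j\in I,b\in\CC^*}.
\end{equation}
Theorem \ref{spthm} now follows from Lemma \ref{right} with $c=aq_i^{2k-2}$.\qed

\section{Proof of Theorem \ref{Tthm}}\label{proofT}

\subsection{Preliminary results}\label{notation}
Fix $i\in I$ and $c\in\CC^*$, and put
\[
W_k=W_{k,cq_i^{-2k}}^{(i)},\qquad W_k'=W_{k,cq_i^{2-2k}}^{(i)},\qquad S_k=S_{k,cq_i^{-2k}}^{(i)},\qquad z_s=A_{i,cq_i^{1-2s}}^{-1}.
\]
For $c=aq_i^{2k}$, the three terms of the $T$-system are the $q$-characters of $W_k\otimes W_k'$, of $W_{k+1}'\otimes W_{k-1}$ and of $S_k$. The highest monomials of $W_k$ and $W_k'$ are
\[
m_k=\prod_{s=1}^kY_{i,cq_i^{-2s}},\qquad m_k'=\prod_{s=1}^kY_{i,cq_i^{2-2s}}.
\]
Put $M=m_km_k'=m_{k+1}'m_{k-1}$. Lemma \ref{right} applies to $M$.

\begin{lem}\label{neighbours}
The highest monomial of $S_k$ is
\[
\sigma_k=\prod_{j\sim i}\ \prod_{s=1}^{kr_i/d_{i,j}}Y_{j,cq^{-(2s-1)d_{i,j}}}=Mz_1\cdots z_k .
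\]
The pole of the highest monomial of each non-trivial factor of $S_k$ is $c$-large. Hence all the poles of $\sigma_k$ are $c$-large.
\end{lem}

\begin{proof}
The second equality follows from \eqref{defA}. Fix $j\sim i$, and put $d=d_{i,j}$ and $a=cq_i^{-2k}$. The parameters of the $Y_j$ in $\sigma_k$ form the progression $aq^d,aq^{3d},\dots,cq^{-d}$ of ratio $q^{2d}$. Split it into $r_j/d=-C_{i,j}$ progressions of ratio $q_j^2$. The one starting at $aq^{(2s+1)d}$ has $\lceil(kr_i-sd)/r_j\rceil$ terms, and $s>0$ occurs only when $d=r_i$. So these progressions give the factors of \eqref{defS}.

If one of them ends at $e$, its pole is $(j,eq_j)$. The next term $eq_j^2$ lies beyond $cq^{-d}$, so it is one of $cq^d,cq^{3d},\dots$ Thus the pole is $c$-large.
\end{proof}

\begin{prop}\label{trunc}
Modulo $J_c$,
\[
\tchi(W_k')\equiv1,\qquad\tchi(S_k)\equiv1,\qquad\tchi(W_k)\equiv1+z_1+z_1z_2+\dots+z_1\cdots z_k .
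\]
\end{prop}

\begin{proof}
The pole $(i,cq_i)$ of $m_k'$ is $c$-large. So the first two congruences follow from \eqref{first} and Lemma \ref{neighbours}.

Let $v$ be a highest weight vector of $W_k$, and let $T$ be the sum of the weight spaces of weights $k\Lambda_i-s\alpha_i$, $s\geq0$. It is generated from $v$ by the $x_{i,n}^-$, stable under the $x_{i,n}^+$, and killed by the $x_{j,n}^+$ for $j\neq i$. By (A), a vector of $T$ killed by all $x_{i,n}^+$ is therefore a multiple of $v$. So $T$ is a simple $\U_{q_i}(\Lo sl_2)$-module. By (B) it has a basis $v_0=v,v_1,\dots,v_k$ with $x_{i,n}^-v_{s-1}=(cq_i^{1-2s})^nv_s$. By \eqref{hx} and \eqref{eigen}, $v_s$ is a common eigenvector with monomial $m_kz_1\cdots z_s$. Thus $T$ contributes $1+z_1+\dots+z_1\cdots z_k$ to $\tchi(W_k)$.

Every other monomial of $\tchi(W_k)$ comes from a non-zero word containing a letter $(j,b)$ with $j\neq i$. The first such letter acts on a subspace of $T$, so $X_{j,b}T\neq0$. By Lemma \ref{pole}, $(j,b)$ is a pole of some $m_kz_1\cdots z_s$. This monomial has the same $Y_j$-part as $\sigma_s$ (with $\sigma_0=1$). By Lemma \ref{neighbours}, $(j,b)$ is $c$-large.
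\end{proof}

\subsection{Proof of Theorem \ref{Tthm} (1)}
The difference of the two sides is
\[
M\Big(\tchi(W_k)\,\tchi(W_k')-\tchi(W_{k+1}')\,\tchi(W_{k-1})-z_1\cdots z_k\,\tchi(S_k)\Big).
\]
It lies in $MJ_c$ by Proposition \ref{trunc}. So it has no dominant monomial by Lemma \ref{right}, and it is zero by Lemma \ref{formal} (1).\qed

\subsection{Proof of Theorem \ref{Tthm} (2)}
Take $c=a$. Put $f_k=\tchi(W_k)$, and let $f_k(y)$ be the coefficient in $f_k$ of a monomial $y$ in the $A_{j,b}^{-1}$. For $0\leq l<k$ we have $m_k=m_l\,m_{k-l,cq_i^{-2k}}^{(i)}$. So Lemma \ref{formal} (2) and \eqref{first} give $f_k\leq f_l\,(1+z_{l+1}g)$ for some polynomial $g$ in the $A_{j,b}^{-1}$. Hence
\begin{equation}\label{monotone}
0\leq f_k(y)\leq f_l(y)\quad\text{if $k>l$ and $z_{l+1}$ does not divide $y$.}
\end{equation}
A given $y$ is divisible by finitely many $z_s$. So the sequence of integers $f_k(y)$ is eventually non-increasing, hence eventually constant. If $y$ has degree $d$, one of $z_1,\dots,z_{d+1}$ does not divide it. By \eqref{monotone}, if such a $y$ occurs in some $f_k$, then it occurs in one of $f_0,\dots,f_d$. So only finitely many monomials of degree $d$ ever occur, and the part of degree $d$ of $f_k$ is eventually constant.

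It remains to check that $f_k$ involves only parameters $b\in cq^{\ZZ}$. For $x\in X_j$ and $x'\in X_l$, relation \eqref{mm} reads
\[
(tx)x'-q^{-B_{j,l}}x(tx')=q^{-B_{j,l}}x'(tx)-(tx')x .
\]
If $b\notin eq^{\ZZ}$, then $t\otimes1-q^{-B_{j,l}}(1\otimes t)$ is invertible on $X_{j,b}\otimes X_{l,e}$, and so $X_{j,b}X_{l,e}\subset X_{l,e}X_{j,b}$. In a word, the first letter $(j,b)$ with $b\notin cq^{\ZZ}$ can therefore be moved next to $v$. It is not a pole of $m_k$, so the word is zero.\qed

\section{The exact sequence}\label{sequence}

\begin{thm}\label{exact}
Let $i\in I$, $k\geq1$ and $a\in\CC^*$.

\textup{(1)} $S_{k,a}^{(i)}$ is special, hence simple.

\textup{(2)} $W_{k+1,a}^{(i)}\otimes W_{k-1,aq_i^2}^{(i)}$ is simple.

\textup{(3)} There is an exact sequence
\[
0\to S_{k,a}^{(i)}\to W_{k,aq_i^2}^{(i)}\otimes W_{k,a}^{(i)}\to W_{k+1,a}^{(i)}\otimes W_{k-1,aq_i^2}^{(i)}\to0 .
\]
\end{thm}

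The outer terms are simple, so the order of their factors does not matter. The order in the middle term depends on the convention for the coproduct, and ours is (C). For the opposite coproduct the two factors are exchanged, which gives the order printed in \cite{H}.

We keep the notation of Section \ref{notation}, with $c=aq_i^{2k}$. Part (1) follows from $\chi_q(S_k)\in\sigma_k(1+J_c)$ and Lemma \ref{right}.

\subsection{Proof of Theorem \ref{exact} (2)}
As in \cite{H}, we show that a second composition factor would contribute a monomial which is absent. By Proposition \ref{trunc},
\begin{equation}\label{product}
\chi_q(W_{k+1}'\otimes W_{k-1})\in M(1+z_1+\dots+z_1\cdots z_{k-1}+J_c).
\end{equation}
So $L(M)$ occurs once. By Lemma \ref{right}, any other composition factor is $L(M_s)$ with $M_s=Mz_1\cdots z_s$ and $1\leq s\leq k-1$. The $Y_i$-part of $M_s$ is $\prod_{p=s+1}^kY_{i,cq_i^{-2p}}Y_{i,cq_i^{2-2p}}$. It contains $Y_{i,cq_i^{-2s}}$ but not $Y_{i,cq_i^{2-2s}}$, so $(i,cq_i^{1-2s})$ is a pole of $M_s$. By Lemma \ref{pole} for the highest weight line and Lemma \ref{shift}, $L(M_s)$ has the monomial $M_sz_s=Mz_1\cdots z_{s-1}z_s^2$. This contradicts \eqref{product}, as none of $z_1,\dots,z_s$ is $c$-large.\qed

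\subsection{Proof of Theorem \ref{exact} (3)}
We use the triangularity of the coproduct in a standard way (compare \cite{C,H3}). Starting from $n=0$ and taking commutators with $\Delta(h_{j,\pm1})$, we get from (C) that
\[
\Delta(x_{j,n}^-)\in1\otimes x_{j,n}^-+\sum_{\beta>0}\U_{-\beta}\otimes\U\qquad(n\in\ZZ).
\]
Let $E=W_k'\otimes W_k$, and let $v$ be a highest weight vector of $W_k$. For a weight vector $w'\in W_k'$ and $w\in W_k$, the vectors $w'\otimes x_{j,n}^-w$ and $x_{j,n}^-(w'\otimes w)$ differ by tensors whose first factor has lower weight than $w'$. Since $W_k=\CC v+\sum x_{j,n}^-W_k$, upward induction on the weight of $w'$ gives
\[
E=W_k'\otimes v+\sum_{j,n}x_{j,n}^-E .
\]
By (C), the subspace $W_k'\otimes v$ is stable under the $\phi_j^{\pm}(u)$, and its monomials are those of $\chi_q(W_k')m_k\in M(1+J_c)$. The only dominant one is $M$.

Let $L(m)$ be a simple quotient of $E$. Then $W_k'\otimes v$ maps onto the line $L(m)/\sum x_{j,n}^-L(m)$, compatibly with the $\phi_j^{\pm}(u)$. This line has monomial $m$, so $m=M$. By (2), $L(M)\simeq W_{k+1}'\otimes W_{k-1}$. By Theorem \ref{Tthm}, the kernel of $E\to L(M)$ has the $q$-character of $S_k$. So it is special, and isomorphic to $S_k$.\qed

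\section{Formulas for the characters}\label{formulas}

We deduce Theorem \ref{KRthm} from Theorem \ref{Qthm}. The method, successive summation followed by a change of variables, is that of \cite{Ki,HKOTY} (see also \cite[\S2]{KNT}). We only arrange it so that all types are covered together.

\subsection{Rewriting the $Q$-system}
Write $y_i=e^{-\alpha_i}$, $\chi_{i,k}=\chi(Q_k^{(i)})$ and $x_+=\max(x,0)$. Put
\[
\xi_{i,k}=\frac{\chi(R_k^{(i)})}{\chi_{i,k}^2},\qquad\eta_i=\prod_j\chi_{j,1}^{-C_{j,i}}=y_i\prod_j(\cQ_1^{(j)})^{-C_{j,i}} .
\]
We work in $\QQ[[y]]=\QQ[[\eta]]$. The $Q$-system says that $1-\xi_{j,l}=\chi_{j,l+1}\chi_{j,l-1}/\chi_{j,l}^2$. By induction on $k$,
\begin{equation}\label{chik}
\chi_{j,k}=\chi_{j,1}^k\prod_{l\geq1}(1-\xi_{j,l})^{(k-l)_+}.
\end{equation}
For fixed $j\sim i$, the $-C_{i,j}$ lengths $\lceil(k-s)r_i/r_j\rceil$ in \eqref{defS} have mean $kr_i/r_j$. They lie between two consecutive integers, where $x\mapsto(x-l)_+$ is affine. So inserting \eqref{chik} in the definition of $\xi_{i,k}$ gives
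\begin{equation}\label{xi}
\xi_{i,k}=\eta_i^k\prod_{j,l}(1-\xi_{j,l})^{-G_{j,l}^{i,k}},\qquad G_{j,l}^{i,k}=C_{i,j}\,(kr_i/r_j-l)_+ .
\end{equation}
Note that $G_{j,l}^{i,k}=0$ unless $r_jl<r_ik$.

The product $\prod_{l\leq L}(1-\xi_{j,l})$ equals $\cQ_{L+1}^{(j)}/(\cQ_L^{(j)}\cQ_1^{(j)})$. By Theorem \ref{Qthm} (2) it tends to $1/\cQ_1^{(j)}$. Together with \eqref{chik}, this gives
\begin{equation}\label{Qprod}
\cQ_k^{(j)}=\prod_{l\geq1}(1-\xi_{j,l})^{-\min(k,l)}.
\end{equation}

\subsection{Proof of Theorem \ref{KRthm}}
Fix $n=(n_i)\in\NN^I$, and put
\[
p_{j,l}(N)=\sum_k\nu_k^{(j)}\min(k,l)-\sum_iC_{j,i}n_i+\sum_{i,k}G_{j,l}^{i,k}N_k^{(i)} .
\]
We have $G_{j,l}^{i,k}=C_{j,i}k-B_{j,i}\min(l/r_i,k/r_j)$. So $p_{j,l}(N)=P_l^{(j)}(\nu,N)$ whenever $\sum_kkN_k^{(i)}=n_i$ for all $i$. The coefficient of $y^n$ in $\mathcal{F}(\nu)$ is therefore the coefficient of $\eta^n$ in
\[
Z=\sum_N\prod_{j,l}\binom{p_{j,l}(N)+N_l^{(j)}}{N_l^{(j)}}\eta_j^{lN_l^{(j)}} .
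\]
Sum over the $N_l^{(j)}$ one at a time, in order of non-decreasing $r_jl$. Only finitely many of them matter in each degree. We claim that at each stage the factors already summed have become $\prod(1-\xi_{j,l})^{-1-p_{j,l}(N)}$, with the summed variables set to $0$. Indeed, let $N_k^{(i)}$ be the next variable. It occurs neither in $p_{i,k}$ nor in the later factors. By \eqref{xi}, the part of the summand which depends on it is
\[
\binom{p_{i,k}(N)+N_k^{(i)}}{N_k^{(i)}}\,\xi_{i,k}^{N_k^{(i)}},
\]
and this sums to $(1-\xi_{i,k})^{-1-p_{i,k}(N)}$. The claim follows, and by \eqref{Qprod},
\[
Z=\prod_{j,l}(1-\xi_{j,l})^{-1-p_{j,l}(0)}=\frac{\eta^n}{y^n}\,\cQ_\nu\prod_j\cQ_1^{(j)} .
\]

Each $\eta_i/y_i$ is a power series with constant term $1$. Jacobi's change of variables formula \cite{G} then says that the coefficient of $\eta^n$ in $Z$ is the constant term in $y$ of $Z\eta^{-n}\det(\partial\log\eta_i/\partial\log y_j)$. As $n$ is arbitrary,
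\[
\mathcal{F}(\nu)=\cQ_\nu\,\det\Big(\frac{\partial\log\eta_i}{\partial\log y_j}\Big)\prod_j\cQ_1^{(j)} .
\]
View the $\Lambda_j$ as coordinates on the Cartan subalgebra, and let $\rho=\sum_j\Lambda_j$. The same invertible linear map sends $(\log\chi_{j,1})_j$ to $(\log\eta_i)_i$ and $(\Lambda_j)_j$ to $(\log y_i)_i$. So the determinant equals $\det(\partial\log\chi_{i,1}/\partial\Lambda_j)$, and
\[
\mathcal{F}(\nu)=\cQ_\nu\,e^{-\rho}\det\Big(\frac{\partial\chi_{i,1}}{\partial\Lambda_j}\Big).
\]
The $\chi_{i,1}$ are invariant under the Weyl group, so the last determinant is anti-invariant. It is $e^{\rho}$ plus terms of lower weight, and no weight lower than $\rho$ is strictly dominant. Hence it is the alternating sum over the orbit of $\rho$, which equals $e^{\rho}\prod_{\alpha\in\Delta_+}(1-e^{-\alpha})$ by Weyl's denominator formula.\qed

\end{document}
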